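# A short proof of hypoellipticity for Fediĭ type operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akhunov, Korobenko and Rios showed that $L_1(x,D_x)+g(x)L_2(y,D_y)$ is hypoelliptic without loss of derivatives when $L_1$ and $L_2$ satisfy Morimoto's superlogarithmic estimate and $g$ is smooth and positive off the origin. We give a short proof that uses neither pseudodifferential calculus nor any earlier hypoellipticity theorem. We make the operator invertible by adding a term that is smoothing near the point under study, and then test against solutions of the adjoint equation.

## 1. Introduction

A differential operator $L$ is *hypoelliptic* if a distribution $u$ is smooth on every open set where $Lu$ is smooth. It is hypoelliptic *without loss of derivatives* if the same holds with $H^s_{loc}$ in place of $C^\infty$, for every real $s$.

For second order operators with nonnegative principal symbol, the classical route to hypoellipticity is a subelliptic estimate, such as the one given by Hörmander's bracket condition [Hör67]. Such an estimate is not necessary. Fediĭ [Fed71] proved that $\partial_x^2+a(x)^2\partial_y^2$ is hypoelliptic whenever the smooth real function $a$ vanishes only at $0$, to any order. Kohn [Koh98] replaced the two second derivatives by subelliptic operators in separate groups of variables; see also [KR13]. In another direction, Morimoto [Mor87] showed that a gain of one logarithm, with an arbitrarily large constant, implies hypoellipticity. Related criteria appear in [Chr01, KS21]. The theorem of Akhunov, Korobenko and Rios [AKR17] combines the results of Kohn and Morimoto.

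To state it, let $x\in\mathbb R^n$, $y\in\mathbb R^m$ and

$$
L_1=-\sum_{j,k}a_{jk}(x)\partial_{x_j}\partial_{x_k}+\sum_j a_j(x)\partial_{x_j}+a_0(x),\qquad
L_2=-\sum_{j,k}b_{jk}(y)\partial_{y_j}\partial_{y_k}+\sum_j b_j(y)\partial_{y_j}+b_0(y).
$$

All coefficients are smooth, those of order one and two are real, and the matrices $(a_{jk})$, $(b_{jk})$ are symmetric and nonnegative. Let $g\in C^\infty(\mathbb R^n)$ satisfy $g(x)>0$ for $x\neq0$, and set

$$
L=L_1+g(x)L_2. \tag{1}
$$

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ inner product and norm, and $\langle\xi\rangle=(e^2+|\xi|^2)^{1/2}$.

**Theorem 1** (Main theorem, [AKR17]). *Suppose that for every $\varepsilon>0$ and all compact sets $K_1\subset\mathbb R^n$, $K_2\subset\mathbb R^m$ there is a constant $C$ such that*

$$
\begin{aligned}
\|\log\langle D_x\rangle w\|^2&\le\varepsilon\operatorname{Re}(L_1w,w)+C\|w\|^2, && w\in C_0^\infty(K_1),\\
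\|\log\langle D_y\rangle w\|^2&\le\varepsilon\operatorname{Re}(L_2w,w)+C\|w\|^2, && w\in C_0^\infty(K_2).
\end{aligned}\tag{2}
$$

*Let $\Omega\subset\mathbb R^{n+m}$ be open and $u\in\mathcal D'(\Omega)$.*

*(a) If $Lu\in C^\infty(\Omega)$, then $u\in C^\infty(\Omega)$.*

*(b) If $s\in\mathbb R$ and $Lu\in H^s_{loc}(\Omega)$, then $u\in H^s_{loc}(\Omega)$.*

Since $\varepsilon$ is arbitrary, the weight $\log\langle\xi\rangle^2$ of [AKR17] gives the same hypothesis. It also makes no difference whether (2) is assumed for real or complex $w$, because both sides add over real and imaginary parts.

The proof in [AKR17] commutes $L$ with a pseudodifferential operator of variable order, taken from [Chr01]. That operator localizes and measures smoothness at once. Its commutators contain logarithms, which are controlled through several special symbol classes and an inequality of Oleinik and Radkevich. For the region $x\ne0$, Morimoto's theorem is invoked. Tartakoff [Tar06] has given an elementary argument for Fediĭ's operator and some variants in the plane, but it does not treat the class (1).

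Our proof separates localization from smoothness. Near a given point we replace $L$ by

$$
L+\tau^2gJ,\qquad \tau=M\log(1/h),
$$

where $J$ is a mollifier at scale $h$ and $M$ is large. The added term supplies positivity of size $\tau^2g$ at low frequencies, and (2) supplies it at high frequencies. This positivity survives conjugation by a Sobolev weight and, separately, by a spatial weight $e^{\tau\phi}$. The two weights are never composed, so each conjugation is a short direct computation. Apart from basic properties of Sobolev spaces, we use only Plancherel's theorem, Young's inequality and the Hahn–Banach theorem.

Several ingredients are borrowed.

- Cutoffs that are constant in $x$ near $x=0$, used with a Poincaré inequality, come from [Fed71, Koh98, AKR17]. Weights with logarithmic exponent come from [Mor87, Chr01].
- Exponential conjugation is the method of Combes and Thomas [CT73] and Agmon [Agm82]. Adding a potential to obtain an invertible comparison operator is familiar from the theory of potential wells [HS84].
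- Kusuoka and Stroock [KS85] obtained hypoellipticity by playing off-diagonal decay against growth in a parameter, for the heat kernel.
- The Sobolev estimate in Section 3.2 is a form of the classical energy estimate for degenerate elliptic operators [OR73]. Testing against solutions of the adjoint equation with oscillating data is also classical; see [Hör83, §8.6].

Our contribution is the comparison operator above and the way it lets these tools be combined.

### 1.1. Necessity

Hypothesis (2) cannot be weakened to hypoellipticity of $L_1$ and $L_2$. For example, $L_1=-\partial_{x_1}^2-e^{-2/|x_1|}\partial_{x_2}^2$ and $L_2=-\partial_y^2$ are hypoelliptic, but their sum is not [KS85]. See [Mor87] and [AKR17, §1.1] for more on this question, which plays no role below.

### 1.2. Outline of the paper

Section 2.1 fixes the cutoffs. Section 2.2 reduces Theorem 1 to an a priori estimate for the comparison operator, Theorem 2. Section 2.3 derives that estimate from a Poincaré inequality, a superlogarithmic lower bound and a commutator estimate. These are proved in Sections 2.4, 2.5 and 3. The Appendix records elementary facts about the Sobolev weight.

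## 2. Proof of sufficiency

Put $d=n+m$ and $z=(x,y)$. We use the Fourier transform $\hat v(\zeta)=\int e^{-iz\cdot\zeta}v(z)\,dz$ and write $\mathcal S$ for the Schwartz space on $\mathbb R^d$.

### 2.1. Cutoff functions

Fix $z_0=(x_0,y_0)\in\Omega$. Choose $\psi,\chi\in C_0^\infty(\Omega)$ with values in $[0,1]$, such that $\psi=1$ on an open neighborhood $U$ of $z_0$ and $\chi=1$ near $\operatorname{supp}\psi$. Let $K=\operatorname{supp}\chi$.

Since $g$ does not depend on $y$, we can write

$$
L=-\operatorname{div}(A\nabla)+X+c,\qquad A=\begin{pmatrix}(a_{jk})&0\\0&g\,(b_{jk})\end{pmatrix},\qquad X=X_1+gX_2. \tag{3}
$$

Here $X_1$ is a smooth real vector field in $x$, $X_2$ is one in $y$, and $c$ is a smooth function.

Choose real cutoffs $\phi_1(x)$ and $\phi_2(y)$, equal to $1$ near $x_0$ and $y_0$, whose product belongs to $C_0^\infty(U)$. We take $\phi_1$ constant near $x=0$, the constant being $1$ if $x_0=0$ and $0$ otherwise. Then $g$ has a positive lower bound on $\operatorname{supp}\nabla\phi_1$, so $|\nabla\phi_1|\le Cg$. By (3), if $\delta>0$ is small enough, the function $\phi=\delta\phi_1\phi_2$ satisfies

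$$
A\nabla\phi\cdot\nabla\phi+|X\phi|\le g/4. \tag{4}
$$

We fix such a $\delta$ for the rest of the paper.

### 2.2. Reduction to $P$

Fix a nonnegative $\rho\in C_0^\infty(\mathbb R^d)$ with integral $1$, supported in the unit ball. For $M\ge1$ and $0<h\le e^{-1}$, let

$$
\tau=M\log(1/h)\ge1,\qquad \rho_h=h^{-d}\rho(\cdot/h),\qquad Jv=\rho_h*v,\qquad \Lambda=(1-h^2\Delta)^{1/2},
$$

and define

$$
P=\chi(L+\tau^2gJ)\chi+\tau^2(1-\chi^2). \tag{5}
$$

For fixed $h$, both $P$ and its formal adjoint $P^*$ preserve $\mathcal S$ and are bounded from $H^{s+2}$ to $H^s$ for all $s$.

Constants $C$ may depend on $L$, the cutoffs, $M$ and the Sobolev exponents involved, but **never on $h$**. "For small $h$" means for $h$ below a threshold depending on the same data.

**Theorem 2.** *Assume (2). Fix $M\ge1$ and $s\in\mathbb R$, and let $T$ be one of the operators $\Lambda^s$, $e^{\tau\phi}$, $e^{-\tau\phi}$. For small $h$ and all $v\in\mathcal S$,*

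$$
\|Tv\|\le\|TPv\|\qquad\text{and}\qquad\|Tv\|\le\|TP^*v\|. \tag{6}
$$

By density, (6) extends to $v\in H^{s+2}$ when $T=\Lambda^s$, and to $v\in H^2$ when $T=e^{\pm\tau\phi}$.

**Proposition 3.** *Theorem 2 implies Theorem 1.*

The proof uses the following standard consequence of (6).

**Lemma 4.** *Fix $M$ and $s$. For small $h$ and every $F\in H^s$, each of the equations $P^*v=F$ and $Pv=F$ has a solution $v\in H^s$ with $\|\Lambda^sv\|\le\|\Lambda^sF\|$.*

*Proof.* By (6) with $T=\Lambda^{-s}$,

$$
|(f,F)|\le\|\Lambda^{-s}Pf\|\,\|\Lambda^sF\|,\qquad f\in\mathcal S.
$$

By the Hahn–Banach theorem, the functional $Pf\mapsto(f,F)$ is represented by some $v\in H^s$ with $\|\Lambda^sv\|\le\|\Lambda^sF\|$. This means that $P^*v=F$. For the other equation, exchange $P$ and $P^*$. ∎

*Proof of Proposition 3.* **(a)** Let $Lu\in C^\infty(\Omega)$. Since $\chi=1$ near $\operatorname{supp}\psi$,

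$$
P(\psi u)=\psi Lu+\tau^2\chi gJ(\psi u)+[L,\psi]u. \tag{7}
$$

The distributions $\psi u$ and $[L,\psi]u$ have compact support, so both lie in $H^{-N}$ for some $N\ge2$. The second vanishes on $U$. Hence there is a cutoff $\sigma$ with values in $[0,1]$ that equals $1$ near $\operatorname{supp}[L,\psi]u$ and vanishes on $\operatorname{supp}\phi$.

Let $\psi_0$ be a real cutoff that equals $1$ near $z_0$ and is supported in $\{\phi=\delta\}$. We show that $\widehat{\psi_0u}$ decreases rapidly. In this argument constants may also depend on $u$.

Fix $M\ge1$. For large $\zeta\in\mathbb R^d$, set

$$
h=|\zeta|^{-1/2},\qquad F(z)=\psi_0(z)e^{iz\cdot\zeta}.
$$

The symbol of $\Lambda$ at $\zeta$ is comparable to $h^{-1}$, and $\hat F=\hat\psi_0(\cdot-\zeta)$. So (16) in the Appendix gives $\|\Lambda^sF\|\le Ch^{-s}$ for each real $s$.

Use Lemma 4 to solve $P^*v=F$ in $H^{2N}$, and apply (6) to $v$ with $T=\Lambda^{-M}$ and with $T=e^{-\tau\phi}$. We obtain

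$$
\begin{aligned}
\|v\|_{H^{2N}}&\le h^{-2N}\|\Lambda^{2N}F\|\le Ch^{-4N},\\
\|\Lambda^{-M}v\|&\le\|\Lambda^{-M}F\|\le Ch^M,\\
\|\sigma v\|\le\|e^{-\tau\phi}v\|&\le\|e^{-\tau\phi}F\|=h^{\delta M}\|\psi_0\|.
\end{aligned}\tag{8}
$$

Since $2N\ge N+2$, we may write

$$
\widehat{\psi_0u}(\zeta)=(\psi u,F)=(\psi u,P^*v)=(P(\psi u),v).
$$

We now estimate the three terms coming from (7).

1. Since $\psi Lu\in C_0^\infty$,
$$
|(\psi Lu,v)|\le\|\Lambda^M\psi Lu\|\,\|\Lambda^{-M}v\|\le Ch^M.
$$

2. The operator $\Lambda^{M+N}J$ is bounded on $L^2$ uniformly in $h$, because $\hat\rho\in\mathcal S$. So is $\Lambda^M\chi g\Lambda^{-M}$, by (14) below. Hence
$$
\tau^2|(\chi gJ(\psi u),v)|\le C\tau^2\|\Lambda^{-N}\psi u\|\,\|\Lambda^{-M}v\|\le C\tau^2h^{M-N}.
$$

3. By the Cauchy–Schwarz inequality on the Fourier side and (8),
$$
|([L,\psi]u,v)|\le C\|\sigma v\|_{H^N}\le C\|\sigma v\|^{1/2}\|\sigma v\|_{H^{2N}}^{1/2}\le Ch^{\delta M/2-2N}.
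$$

The numbers $N$ and $\delta$ do not depend on $M$, and $M$ is arbitrary. Thus $\widehat{\psi_0u}$ decays faster than every power of $|\zeta|$, and $u$ is smooth near $z_0$. As $z_0$ is arbitrary, (a) follows.

**(b)** Let $Lu\in H^s_{loc}(\Omega)$. Take $M=1$ and one small $h$, and use Lemma 4 to solve $Pv=\psi Lu$ with $v\in H^s$. On $U$ we have $\chi=\psi=1$, so

$$
L(u-v)=\tau^2gJ(\chi v)\in C^\infty(U).
$$

By (a), $u-v\in C^\infty(U)$. Therefore $u\in H^s_{loc}(U)$. ∎

### 2.3. Proof of Theorem 2

For $w\in C_0^\infty(K)$, define $E(w)\ge0$ by

$$
E(w)^2=\|\log\langle D_x\rangle w\|^2+\|\sqrt g\,\log\langle D_y\rangle w\|^2 .
$$

We need three estimates, whose proofs are given afterwards.

**Lemma 5** (Poincaré inequality). *For every $B>0$ there is $C_B$ such that*

$$
B\|w\|^2\le E(w)^2+C_B\|\sqrt g\,w\|^2,\qquad w\in C_0^\infty(K).
$$

**Lemma 6** (Superlog estimate). *Assume (2) and fix $M$. Then*

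$$
\operatorname{Re}\big((L+\tau^2gJ)w,w\big)\ge E(w)^2+\tfrac12\tau^2\|\sqrt g\,w\|^2-C\|w\|^2,\qquad w\in C_0^\infty(K).
$$

**Proposition 7** (Commutator estimate). *Let $M$ and $T$ be as in Theorem 2. For small $h$,*

$$
\operatorname{Re}(TPT^{-1}v,v)\ge\operatorname{Re}(Pv,v)-\tfrac14\tau^2\|\sqrt g\,\chi v\|^2-C\|v\|^2,\qquad v\in\mathcal S.
$$

Let $v\in\mathcal S$ and $w=\chi v$. By (5), Lemma 6 and Proposition 7,

$$
\operatorname{Re}(TPT^{-1}v,v)\ge E(w)^2+\tfrac14\tau^2\|\sqrt g\,w\|^2+\tau^2\int(1-\chi^2)|v|^2-C_0\|v\|^2,
$$

with $C_0$ independent of $h$. Apply Lemma 5 with $B=C_0+1$, and take $h$ so small that $\tau^2\ge\max(B,4C_B)$. The first three terms on the right then add up to at least $B\|v\|^2$. Hence

$$
\operatorname{Re}(TPT^{-1}v,v)\ge\|v\|^2. \tag{9}
$$

The operator $T^{-1}$ is of the same type as $T$, and both are symmetric. So for small $h$ we also have

$$
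\operatorname{Re}(TP^*T^{-1}v,v)=\operatorname{Re}(T^{-1}PTv,v)\ge\|v\|^2. \tag{10}
$$

Replacing $v$ by $Tv$ in (9) and (10) and applying Cauchy–Schwarz gives (6). ∎

### 2.4. Poincaré inequality

We first note that $E$ controls translations. If $0<r\le e^{-1}$ and $|t|\le r$, then

$$
|e^{it\cdot\xi}-1|\le\min(2,r|\xi|)\le\frac{4\log\langle\xi\rangle}{\log(1/r)}.
$$

Indeed, for $|\xi|\ge r^{-1/2}$ the right side is at least $2$. For smaller $\xi$ we have $r|\xi|\le r^{1/2}\le2/\log(1/r)$ and $\log\langle\xi\rangle\ge1$.

Apply Plancherel's theorem in $x$ for fixed $y$, and in $y$ for fixed $x$. For $t\in\mathbb R^n$ and $t'\in\mathbb R^m$ of length at most $r$, this gives

$$
\|w(x+t,y)-w(x,y)\|\le\frac{4E(w)}{\log(1/r)},\qquad
\big\|\sqrt g\,\big(w(x,y+t')-w(x,y)\big)\big\|\le\frac{4E(w)}{\log(1/r)}. \tag{11}
$$

*Proof of Lemma 5.* A translation in $x$ of length $r$ moves the set $\{|x|<r/2\}$ into its complement. On the part of $K$ in that complement, $g$ has a positive lower bound. Thus (11) yields

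$$
\|w\|\le\frac{4E(w)}{\log(1/r)}+2\|w\|_{L^2(|x|\ge r/2)}\le\frac{4E(w)}{\log(1/r)}+C_r\|\sqrt g\,w\|.
$$

Square this inequality and choose $r$ with $\log^2(1/r)\ge32B$. ∎

### 2.5. Superlog estimate

*Proof of Lemma 6.* Apply the first inequality in (2) to $w(\cdot,y)$ and integrate in $y$. Apply the second to $w(x,\cdot)$, multiply by $g(x)$ and integrate in $x$. Adding the results gives, for every $\varepsilon>0$,

$$
E(w)^2\le\varepsilon\operatorname{Re}(Lw,w)+C_\varepsilon\|w\|^2. \tag{12}
$$

Next, split a translation in $\mathbb R^d$ into one in $x$ and one in $y$. Since $g$ is bounded within distance $1$ of $K$, (11) gives

$$
\big\|\sqrt g\,\big(w(\cdot-z')-w\big)\big\|\le\frac{C_1E(w)}{\log(1/h)},\qquad |z'|\le h,
$$

where $C_1$ depends only on $g$ and $K$. Averaging against $\rho_h$, we get $\tau\|\sqrt g\,(Jw-w)\|\le C_1ME(w)$. Consequently

$$
\begin{aligned}
\tau^2\operatorname{Re}(gJw,w)&\ge\tfrac12\tau^2\|\sqrt g\,w\|^2-\tfrac12\tau^2\|\sqrt g\,(Jw-w)\|^2\\
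&\ge\tfrac12\tau^2\|\sqrt g\,w\|^2-C_1^2M^2E(w)^2.
\end{aligned}
$$

Combining this with (12) for $\varepsilon=(1+C_1^2M^2)^{-1}$ proves the lemma. ∎

## 3. Commutators

We prove Proposition 7. Take $h$ so small that $\tau^3h\le1$. Operator norms below are taken on $L^2$.

### 3.1. Conjugation by $e^{\pm\tau\phi}$

Since (4) is unchanged when $\phi$ is replaced by $-\phi$, we may take $T=e^{\tau\phi}$. This operator commutes with $\chi$ and $g$. So, with $w=\chi v$,

$$
\big((TPT^{-1}-P)v,v\big)=\big((TLT^{-1}-L)w,w\big)+\tau^2\big(g(TJT^{-1}-J)w,w\big). \tag{13}
$$

By (3) and integration by parts,

$$
(TLT^{-1}w,w)=\int A(\nabla w-\tau w\nabla\phi)\cdot(\nabla\bar w+\tau\bar w\nabla\phi)+\big((X-\tau X\phi+c)w,w\big).
$$

In the integral, the terms linear in $\tau$ have a purely imaginary sum. Hence (4) and $\tau\ge1$ give

$$
\operatorname{Re}\big((TLT^{-1}-L)w,w\big)=-\int\big(\tau^2A\nabla\phi\cdot\nabla\phi+\tau X\phi\big)|w|^2\ge-\tfrac14\tau^2\|\sqrt g\,w\|^2.
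$$

The integral kernel of $TJT^{-1}-J$ is

$$
\rho_h(z-z')\big(e^{\tau(\phi(z)-\phi(z'))}-1\big).
$$

It is supported where $|z-z'|\le h$, so its modulus is at most $C\tau h\,\rho_h(z-z')$. By Young's inequality, the last term of (13) has modulus at most $C\tau^3h\|w\|^2\le C\|v\|^2$. This proves the proposition for $T=e^{\pm\tau\phi}$.

### 3.2. Conjugation by $\Lambda^s$

Let $T=\Lambda^s$, and let $\lambda$ be the symbol of $\Lambda$. For $f\in C_0^\infty$, the operators $f$, $f\partial_k$ and $-\partial_jf\partial_k$ act on Fourier transforms through the kernels

$$
\hat f(\zeta-\zeta'),\qquad i\hat f(\zeta-\zeta')\zeta'_k,\qquad \zeta_j\hat f(\zeta-\zeta')\zeta'_k,
$$

up to the factor $(2\pi)^{-d}$. Conjugation by $T^{\pm1}$ multiplies such a kernel by $q^{\pm1}$, where $q=(\lambda(\zeta)/\lambda(\zeta'))^s$.

By (17) in the Appendix, each of the quantities

$$
h^{-1}|q-1|,\qquad |\zeta'|\,|q-1|,\qquad |\zeta|\,|\zeta'|\,|q+q^{-1}-2|=|\zeta|\,|\zeta'|\,|q-1|\,|q^{-1}-1|
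$$

is at most $C(1+|\zeta-\zeta'|)^{2|s|+4}$. Since $\hat f$ decreases rapidly, Young's inequality gives

$$
\|TfT^{-1}-f\|\le Ch, \tag{14}
$$

$$
\|Tf\partial_kT^{-1}-f\partial_k\|\le C,\qquad \|TST^{-1}+T^{-1}ST-2S\|\le C, \tag{15}
$$

where $S=-\operatorname{div}(\chi^2A\nabla)$.

The operator $\chi L\chi$ is the sum of $S$ and a first order operator with coefficients in $C_0^\infty$. As $S$ and $T$ are symmetric,

$$
2\operatorname{Re}(TST^{-1}v,v)=\big((TST^{-1}+T^{-1}ST)v,v\big).
$$

By (14) and (15), conjugation by $T$ therefore changes $\operatorname{Re}(\chi L\chi v,v)$ by at most $C\|v\|^2$.

The remaining part of $P$ is $\tau^2(\chi gJ\chi+1-\chi^2)$. The mollifier $J$ commutes with $T$ and has norm at most $1$. Applying (14) to $\chi g$, $\chi$ and $\chi^2$, we see that conjugation changes this part by an operator of norm at most $C\tau^2h\le C$. This completes the proof of Proposition 7, and with it the proof of Theorem 1. ∎

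## Appendix

### Properties of $\Lambda$

We use the norm $\|v\|_{H^s}=\|(1-\Delta)^{s/2}v\|$. The symbol of $\Lambda$ is $\lambda(\zeta)=(1+h^2|\zeta|^2)^{1/2}$. Comparing symbols gives, for $s\ge0$ and $0<h\le1$,

$$
\|\Lambda^sv\|\le\|v\|_{H^s}\le h^{-s}\|\Lambda^sv\|,\qquad \|\Lambda^{-s}v\|\le h^{-s}\|v\|_{H^{-s}}.
$$

**Lemma 8.** *Let $0<h\le1$, $s\in\mathbb R$ and $\mu=1+|\zeta-\zeta'|$. Then*

$$
\big(\lambda(\zeta)/\lambda(\zeta')\big)^s\le\mu^{|s|}, \tag{16}
$$

$$
\Big|\big(\lambda(\zeta)/\lambda(\zeta')\big)^s-1\Big|\le\frac{|s|\,\mu^{|s|+2}}{\max(h^{-1},|\zeta|,|\zeta'|)}. \tag{17}
$$

*Proof.* Let $\alpha\le\beta$ be the two numbers $\lambda(\zeta)$ and $\lambda(\zeta')$. We have $\alpha\ge1$ and $\beta-\alpha\le h|\zeta-\zeta'|$. Hence $\beta/\alpha\le\mu$, which gives (16).

The number $t=\log(\beta/\alpha)$ satisfies $t\le(\beta-\alpha)/\alpha\le h\mu^2/\beta$. Therefore

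$$
|e^{\pm st}-1|\le|s|\,t\,e^{|s|t}\le|s|\,\mu^{|s|+2}\,h/\beta.
$$

Since $\beta/h\ge\max(h^{-1},|\zeta|,|\zeta'|)$, (17) follows. ∎

## References

[Agm82] S. Agmon, *Lectures on exponential decay of solutions of second-order elliptic equations*, Mathematical Notes 29, Princeton University Press, 1982.

[AKR17] T. Akhunov, L. Korobenko and C. Rios, *Hypoellipticity without loss of derivatives for Fediĭ's type operators*, arXiv:1711.00161.

[Chr01] M. Christ, *Hypoellipticity in the infinitely degenerate regime*, Complex analysis and geometry (Columbus, OH, 1999), de Gruyter, 2001, 59–84.

[CT73] J.-M. Combes and L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973), 251–270.

[Fed71] V. S. Fediĭ, *On a criterion for hypoellipticity*, Math. USSR-Sb. 14 (1971), 15–45.

[HS84] B. Helffer and J. Sjöstrand, *Multiple wells in the semi-classical limit I*, Comm. Partial Differential Equations 9 (1984), 337–408.

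[Hör67] L. Hörmander, *Hypoelliptic second order differential equations*, Acta Math. 119 (1967), 147–171.

[Hör83] L. Hörmander, *The analysis of linear partial differential operators I*, Springer, 1983.

[Koh98] J. J. Kohn, *Hypoellipticity of some degenerate subelliptic operators*, J. Funct. Anal. 159 (1998), 203–216.

[KR13] L. Korobenko and C. Rios, *Hypoellipticity of a class of infinitely degenerate second order operators and systems*, arXiv:1301.2339.

[KS21] L. Korobenko and E. Sawyer, *Sums of squares III: hypoellipticity in the infinitely degenerate regime*, arXiv:2107.12451.

[KS85] S. Kusuoka and D. Stroock, *Applications of the Malliavin calculus, II*, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 32 (1985), 1–76.

[Mor87] Y. Morimoto, *A criterion for hypoellipticity of second order differential operators*, Osaka J. Math. 24 (1987), 651–675.

[OR73] O. A. Oleinik and E. V. Radkevich, *Second order equations with nonnegative characteristic form*, Plenum Press, 1973.

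[Tar06] D. S. Tartakoff, *An elementary proof of Fediĭ's theorem and extensions*, arXiv:math/0609778.
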